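\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\vp}{\varpi}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\sing}{sing}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

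\title{Kolyvagin's conjecture and Mazur's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $f$ be a non-CM newform of weight two and let $K$ be an imaginary quadratic field satisfying a generalized Heegner hypothesis. Sweeting proved Kolyvagin's conjecture for $f$ and $K$ at a large class of residually irreducible primes. We give a shorter proof, starting from the same results towards the Iwasawa main conjecture. We keep the Kolyvagin classes in the Tate module of the whole Jacobian and compare different levels by Mazur's principle, so that no integral multiplicity one theorem is needed. Several hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f=\sum a_nq^n$ be a non-CM newform of weight two, level $N$, and trivial character. Choose a prime $\wp\mid p$ of its coefficient field, with completed ring of integers $\cO$ and uniformizer $\vp$. Let $T$ be the $\wp$-adic Tate module of an abelian variety $A_f$ attached to $f$, and write $\rho$ for the Galois action on $T$. Let $K$ be an imaginary quadratic field of discriminant $D_K$. We assume throughout:
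\begin{gather}
N=N^+N^-,\text{ the primes of $N^+$ split in $K$, and $N^-$ is a product of distinct inert primes;}\tag{Heeg}\\
p\nmid 2ND_K;\tag{unr}\\
\bar\rho\text{ is absolutely irreducible and, if $p=3$, is not induced from }\Q(\sqrt{-3}).\tag{irr}
\end{gather}

For a squarefree product $m$ of inert primes not dividing $Np$, let $I_m\subset\cO$ be generated by the $a_\ell$ and $\ell+1$ with $\ell\mid m$. Write $\nu(\cdot)$ for the number of prime factors. If $\nu(N^-)$ is even, Heegner points on the Shimura curve $X_{N^+,N^-}$ give rise to classes
\[c(m)\in H^1(K,T/I_m),\]
which Kolyvagin \cite{Kol} conjectured are not all zero. For an element $x$ of a torsion $\cO$-module, let $\ord x$ be the least $e\ge0$ with $\vp^ex=0$; we call it the order of $x$.

\begin{theo}\label{A}
Assume \textup{(Heeg)}, \textup{(unr)}, and \textup{(irr)}, with $\nu(N^-)$ even. Then $c(m)\neq0$ for some $m$. More precisely, there is a constant $C$ with the following property: for every $n$, there is an $m$ such that $I_m\subset(\vp^n)$ and the image of $c(m)$ in $H^1(K,T/\vp^n)$ has order at least $n-C$.
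\end{theo}

This contains the main theorem of Sweeting \cite[Theorem A]{Sw}. That theorem also assumes that the residual image contains a scalar and, when $p$ is inert or non-ordinary, that some prime exactly divides $N$; it makes a further assumption in the non-ordinary case.

If $\nu(N^-)$ is odd, then $X_{N^+,N^-}$ is a finite set, and the same construction gives the elements $\lambda(m)\in\cO/I_m$ of \cite{Sw}. Our proof does not distinguish between the two parities.

\begin{theo}\label{B}
Assume \textup{(Heeg)}, \textup{(unr)}, and \textup{(irr)}, with $\nu(N^-)$ odd. Then the conclusions of Theorem \ref{A} hold for the elements $\lambda(m)$ and their images in $\cO/\vp^n$.
\end{theo}

The proof needs a lower bound for Selmer groups, and we use the same ones as \cite{Sw}. For ordinary $\wp$ the bound is due to Skinner and Urban (Theorem \ref{SU}). For non-ordinary $\wp$ it is due to Wan (Theorem \ref{Wan}). Wan's result is available only in preprint form; the non-ordinary case depends on it here just as it does in \cite{Sw}.

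\subsection{Comparison to previous results}
W.~Zhang \cite{Zha} proved the first general cases of the conjecture. He raised the level of $f$ modulo $\wp$ until the Selmer group vanished, and then applied the reciprocity laws of Bertolini and Darmon \cite{BD}. Sweeting carried out this plan modulo large powers of $\wp$, and her paper is the closest to ours. In particular, the idea of approximating $f$ by newforms whose Selmer groups and adjoint Selmer groups are both bounded is hers.

We follow that plan with fewer tools. We do not use Helm's description of Shimura Jacobians or any other control of multiplicities, level raising for torsion eigenforms, the rigidity of bipartite Euler systems, ultrapatching, or $\Lambda$-adic Heegner classes. Hensel's lemma replaces the relative deformation theory of \cite{FKP}. In the ordinary case we need neither Kato's Euler system nor canonical periods, even when $p$ is inert. We do not address the results of \cite{Sw} on the Heegner point main conjecture.

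A second method derives Kolyvagin's conjecture from an anticyclotomic main conjecture for $f$ itself. It is due to Kim \cite{Kim} and to Burungale, Castella, Grossi, and Skinner \cite{BCGS}; the latter treat elliptic curves at split ordinary primes, including many Eisenstein primes. Signed versions for non-ordinary primes appear in \cite{Kim2,LZ}. No main conjecture for Heegner points is used below.

\subsection{Overview of the proof}
Fix a large $n$. All auxiliary primes will be Kolyvagin primes modulo $\vp^n$. For each level $D$ obtained by multiplying $N^-$ by such primes, we form Kolyvagin classes with values in the largest quotient of the homology of $X_{N^+,D}$ on which the Hecke operators act as they do on $f$ modulo $\vp^n$. Let $e(D)$ be the largest order of these classes. We prove that
\[e(Dq)\le e(D)+C.\]
Passing from a curve to a finite set, this follows from Mazur's principle. Passing from a finite set to a curve, it follows from global reciprocity. Neither argument needs to know the size of the coefficient module.

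It remains to find a product $Q$ of boundedly many primes with $e(N^-Q)\ge n-C$. We choose $Q$ so that the relevant Selmer groups have bounded length. Hensel's lemma then produces a newform $g$ of level $NQ$ congruent to $f$ modulo $\vp^n$. By Gross's formula it suffices to bound the valuation of $L(g/K,1)$, and this is where Iwasawa theory enters.

\subsection*{Structure of the paper}
The primes of $Q$ are chosen in \S\ref{s:sel}. Mazur's principle is proved in \S\ref{s:geo} and applied to Kolyvagin classes in \S\ref{s:cm}. We construct $g$ in \S\ref{s:def} and finish the proof in \S\ref{s:proof}, leaving the estimate for $L(g/K,1)$ at non-ordinary primes to the appendix.

\section{Auxiliary primes and Selmer groups}\label{s:sel}

\subsection{Notation}
Let $E=\cO[1/p]$. Fix an isomorphism $\overline E\simeq\mathbb C$ compatible with the coefficients of $f$, and let $v$ be the valuation with $v(\vp)=1$. We write $\lg$ for length over $\cO$, and $B_n=B/\vp^n$ for a lattice $B$. The letter $C$ denotes a constant independent of $n$, which may change from line to line; ``bounded'' means bounded by such a constant. Fix a complex conjugation $\tau\in G_\Q$.

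If $a_p$ is a unit and $p$ is inert in $K$, fix an imaginary quadratic field $K'$ of odd discriminant in which the primes of $N^+pD_K$ split and those of $N^-$ are inert. In all other cases put $K'=K$. Let $\Sigma$ be the set of primes dividing $ND_KD_{K'}$. The letter $\chi$ denotes one of the characters $1,\chi_K,\chi_{K'},\chi_K\chi_{K'}$, and its \textbf{sign} is $\chi(\tau)$. The letter $B$ denotes one of the lattices
\[T^\chi=T\otimes\chi,\qquad A=\operatorname{ad}^0T,\qquad A(1).\]
With $B^*=\Hom(B,\cO(1))$, we have $(T^\chi)^*=T^\chi$ and $A^*=A(1)$.

\begin{lemma}\label{image}
The restriction of $\bar\rho$ to $G_{\Q(\mu_p)}$ is absolutely irreducible, so $H^0(\Q,B_1)=0$. Moreover, $T_1$ has no invariants over any abelian extension of $K$ or of $K'$.
\end{lemma}
\begin{proof}
If the restriction is reducible, then $\bar\rho$ is induced from the quadratic subfield of $\Q(\mu_p)$. The projective image of inertia at $p$ is then cyclic of order $p\pm1$ and generated by a reflection. So $p=3$, contrary to (irr). Each of $K$ and $K'$ is ramified at a prime where $\bar\rho$ is not, so restriction to either field does not change the image of $\bar\rho$. This gives the last claim.
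\end{proof}

We use two more standard facts. Since $f$ is non-CM, the image of $\rho$ is Zariski dense in $GL_2$ and contains a scalar $u$ with $u^2\ne1$ \cite{Rib85}. Since the local components of $f$ are tempered, $T^\chi$ and $A(1)$ have no $G_{\Q_\ell}$-invariants for $\ell\neq p$.

Let $H^1_f(\Q_\ell,B_n)$ be the image of the Bloch--Kato subgroup $H^1_f(\Q_\ell,B)$. The groups so defined for $B$ and $B^*$ are exact annihilators \cite{BK}. By the second fact and local duality,
\begin{equation}\label{bad}
H^1(\Q_\ell,T^\chi_n)\text{ and }H^1(\Q_\ell,A_n)/H^1_f(\Q_\ell,A_n)\text{ have bounded length for }\ell\in\Sigma.
\end{equation}
The group $H^1_f(\Q_p,T^\chi_n)$ is the flat cohomology of the unique finite flat model of $T_n^\chi$ \cite{Ray}, so it depends only on the Galois module $T_n^\chi$.

\subsection{Kolyvagin primes}
Let $\cP_n$ be the set of primes $\ell\nmid6p$ outside $\Sigma$ whose Frobenius in $\Gal(KK'(T_n)/\Q)$ is conjugate to $\tau$. These primes are inert in $K$ and $K'$, and satisfy $a_\ell\equiv\ell+1\equiv0\pmod{\vp^n}$. For $\ell\in\cP_n$, choose a Frobenius element $F$ acting as $\tau$ on $T_n$, and a generator $\sigma$ of tame inertia. Splitting $B_n$ into its eigenspaces $B_n^\pm$ for $F$ gives an isomorphism
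\[(\fin_\ell,\sing_\ell):H^1(\Q_\ell,B_n)\xrightarrow{\sim}B_n^+\oplus B_n^-,\qquad c\mapsto\bigl(\tfrac12(1+F)c(F),\,c(\sigma)\bigr).\]
The unramified classes are those with $\sing_\ell c=0$. Up to units, the local Tate pairing is the sum of the perfect pairings of $\fin_\ell c$ with $\sing_\ell c'$ and of $\sing_\ell c$ with $\fin_\ell c'$. For $B=T^\chi$ it is symmetric.

\begin{lemma}\label{cheb}
Suppose given at most four classes $c_i\in H^1(\Q,(B^{i})_n)$, where the $B^i$ are among our lattices, and surjective linear forms $b_i:(B^{i})^{\tau=1}\to\cO$. There are infinitely many $\ell\in\cP_n$ at which the $c_i$ are unramified and
\[\ord b_i(\fin_\ell c_i)\ge\ord c_i-C\quad\text{for all }i.\]
If every $B^i$ is $A(1)$, we may also require $\fin_\ell$ to vanish on a given finite subset of $H^1(\Q,A_n)$.
\end{lemma}
\begin{proof}
Let $L=KK'(T)$ and $G=\Gal(L/\Q)$. The Lie algebra of $G$ is reductive, and acts on $B\otimes E$ semisimply and without invariants. Hence $H^1(G,B\otimes E)=0$ by Lazard's comparison with Lie algebra cohomology. As $H^1(G,B)$ and $H^2(G,B)$ are finitely generated, $H^1(G,B_n)$ is bounded. So the homomorphism $c_i|_{G_L}$ takes a value of order at least $\ord c_i-C$.

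The $\cO$-span of its image is $G_\Q$-stable, and the image of $\cO[G_\Q]$ in $\End(B^i)$ has finite index by Burnside's theorem. Thus the homomorphism $\gamma\mapsto b_i(\frac12(1+\tau)c_i(\gamma))$ also takes a value of order at least $\ord c_i-C$. After increasing $C$, the $\gamma$ where its order is smaller than this lie in a subgroup of index at least $p^2$, or do not exist. Four such subgroups cannot cover $G_L$, so one $\gamma$ works for all $i$.

Since $(1+\tau)c_i(\tau)=0$, any $\ell$ with Frobenius $\tau\gamma$ in a sufficiently large finite extension has the required property. For the last claim, choose $z\in G_\Q$ with $\rho(z)=u$ and replace $\gamma$ by $z\gamma z^{-1}\gamma^{-1}$. This multiplies the values of cocycles in $A(1)_n$ by $u^2-1$, and kills the values of cocycles in $A_n$.
\end{proof}

\subsection{Modified Selmer groups}
We identify a finite set of primes with its product. For a finite $R\subset\cP_n$, let $\Sel_R(T^\chi_n)\subset H^1(\Q,T^\chi_n)$ be defined by the condition $\fin_\ell=0$ at $\ell\in R$, and by $H^1_f$ at all other primes. These conditions are self-dual.

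A \textbf{signed set} is a finite set $Q=Q^+\sqcup Q^-\subset\cP_n$. For $q\in Q^\delta$, let $\Fil_q\subset T_n$ be the line on which $F$ acts by $-\delta$, and put $\mathfrak n_q=\Hom(T_n/\Fil_q,\Fil_q)\subset A_n^-$. Define $S_Q(B_n)\subset H^1(\Q,B_n)$ by the conditions $H^1_f$ outside $Q$, and at $q\in Q$ by
\[H^1(\Q_q,\Fil_q\otimes\chi),\qquad H^1(\Q_q,\mathfrak n_q),\qquad H^1(\Q_q,\mathfrak n_q)^\perp\]
for $B=T^\chi$, $A$, $A(1)$ respectively. Thus $S_Q(T^\chi_n)=\Sel_{Q^\delta}(T^\chi_n)$, where $\delta$ is the sign of $\chi$.

For $k\le n$, each local condition on $B_k$ is the preimage of the one on $B_n$ under $\vp^{n-k}:B_k\to B_n$. By Lemma \ref{image}, it follows that
\begin{equation}\label{cart}
S_Q(B_k)=S_Q(B_n)[\vp^k].
\end{equation}
The same holds for $\Sel_R$, and with any of the conditions dropped. In the Greenberg--Wiles formula \cite[\S2.3]{DDT} for $A_n$, the place $p$ contributes $n$, the real place contributes $-n$, and the others contribute zero. Hence
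\begin{equation}\label{balanced}
\lg S_Q(A_n)=\lg S_Q(A(1)_n).
\end{equation}

\begin{lemma}\label{relax}
Let $q\in\cP_n\setminus R$, and let $\Sel^q_R(T_n^\chi)$ be obtained by dropping the local condition at $q$. This group contains a class of order $n$.
\end{lemma}
\begin{proof}
By the Greenberg--Wiles formula, $\lg\Sel^q_R(T^\chi_k)=k+s_k$, where $s_k$ is the length of the subgroup of classes trivial at $q$. Since $s_{n-1}\le s_n$, the group $\Sel^q_R(T_n^\chi)$ is strictly larger than its $\vp^{n-1}$-torsion.
\end{proof}

\subsection{Bounding all the Selmer groups}
Let $r_\chi$ be the corank of the Bloch--Kato Selmer group of $T^\chi\otimes E/\cO$ over $\Q$. If $a_p$ is a unit, then $(-1)^{r_\chi}$ is the root number $\epsilon_f\chi(-N)$ of $f\otimes\chi$, by Nekov\'a\v r's parity theorem \cite[\S12.2]{Nek}. So the parity of $r_\chi$ depends only on the sign of $\chi$. If $a_p$ is not a unit, this is true because there is only one $\chi$ of each sign.

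The next argument is a variant of those in \cite{Ram} and \cite[\S7.2]{Sw}.

\begin{prop}\label{choice}
There are signed sets $Q_n\subset\cP_n$, with $\#Q_n^+$ and $\#Q_n^-$ positive and independent of $n$, such that $S_{Q_n}(B_n)$ has bounded length for every $B$. Moreover $\#Q_n^\delta\equiv r_\chi\pmod2$ for $\chi$ of sign $\delta$.
\end{prop}
\begin{proof}
Consider sequences of signed sets $Q_n\subset\cP_n$ with constant $\#Q_n^\pm$. Call a sequence \textbf{regular} if, for each $B$, there is an integer $r(B)$ such that $S_{Q_n}(B_n)$ is the sum of $\cO_n^{r(B)}$ and a module of bounded length. The empty sets form a regular sequence with $r(T^\chi)=r_\chi$. We always have $r(B)=r(B^*)$, by \eqref{balanced}.

Any sequence becomes regular on replacing $Q_n$ by $Q_{k(n)}$ for suitable $k(n)\ge n$. Indeed, the Selmer groups have boundedly many generators. Along a subsequence, each of their elementary divisors is therefore constant or tends to infinity, and \eqref{cart} applies. This reindexing does not change the ranks of a regular sequence.

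Given a regular sequence and a sign $\delta$, we add a prime $q=q_n$ to each $Q_n^\delta$ and reindex to make the result regular. The conditions imposed on $q$ below survive the reindexing. Write $S,r$ for the old groups and ranks, and $S',r'$ for the new ones. Nothing changes for $\chi$ of sign $-\delta$. So let $B$ be $A$, or $T^\chi$ with $\chi$ of sign $\delta$. The new condition at $q$ says that $\fin_q=0$ and that $\sing_q$ lies in a certain line. Let $b$ be the pairing with a generator of that line, which is a surjective linear form on $(B^*)^{\tau=1}$.

(a) Suppose $r(B)>0$. Take $x\in S(B)$ and $y\in S(B^*)$ of order $n$, with $y=x$ if $B=T^\chi$. Require that $\fin_qx$ and $b(\fin_qy)$ have order at least $n-C$. Global reciprocity against $y$ shows that $\vp^C\sing_q$ vanishes on $S'(B)$. Hence
\[\vp^CS'(B)\subset\ker(\fin_q|_{S(B)})\subset S'(B),\]
and $r'(B)=r(B)-1$. Lemma \ref{cheb} lets us impose this requirement for all such $B$ at once.

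(b) Suppose $r(B)=0$. For any $q$ we have $r'(B)\le1$, since $\ker(\sing_q|_{S'(B)})\subset S(B)$. For $B=T^\chi$, equality holds. To see this, let $x$ be a class of order $n$ given by Lemma \ref{relax}. Its unramified multiples lie in $S(B)$, so $\ord\sing_qx\ge n-C$. Reciprocity for $x$ against itself shows that $\fin_qx$ and $\sing_qx$ pair to zero. Thus $\vp^Cx\in S'(B)$.

A step of sign $\delta$ therefore replaces $r(T^\chi)$ by $|r(T^\chi)-1|$ for $\chi$ of sign $\delta$, and replaces $r(A)$ by at most $|r(A)-1|$. For each sign, take a large number of steps, of the same parity as the corresponding $r_\chi$. We arrive at a sequence with all $r(T^\chi)=0$ and $r(A)\le1$.

If $r(A)=1$, take two more steps of sign $+$. In the first, use the last part of Lemma \ref{cheb} to make $\fin_q$ vanish on $S(A)$, while $b(\fin_qy)$ has order at least $n-C$ for some $y\in S(A(1))$. Then $\vp^CS'(A)\subset S(A)\subset S'(A)$. So $r(A)$ remains $1$, and $r(T^\chi)$ becomes $1$ for $\chi$ of sign $+$. The second step, taken as in (a), makes all ranks zero.
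\end{proof}

\section{Geometry of modular Jacobians}\label{s:geo}

\subsection{Hecke modules}
In this section and the next, fix $n$ and a finite set $Q\subset\cP_n$. In the polynomial ring $\cO[T_\ell:\ell\nmid NpQ]$, let $I$ be the ideal generated by $\vp^n$ and the $T_\ell-a_\ell$, and let $\m$ be the maximal ideal containing $I$.

For coprime $L$ and $D$ with $LD\mid NQ$ and $D$ squarefree, let $X_{L,D}$ be attached to an Eichler order of level $L$ in the quaternion algebra of discriminant $D$. It is a projective Shimura curve or modular curve if $\nu(D)$ is even, and a finite set if $\nu(D)$ is odd. For a curve $X$ of this kind, put
\[H(X)=(T_p\Jac X\otimes\cO)_\m.\]
Let $\T$ be the reduced Hecke algebra acting faithfully on $H(X)$. By Carayol \cite{Car}, the representations of the eigenforms in $H(X)$ come from one representation $\rho_\T:G_\Q\to GL_2(\T)$, and $\rho_\T\otimes\T/I\simeq\rho\otimes\T/I$. The map $\T[G_\Q]\to M_2(\T)$ is onto by Nakayama's lemma. Its kernel kills $H(X)$, as one checks after inverting $p$. So $H(X)$ is an $M_2(\T)$-module, and Morita equivalence gives:
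\begin{equation}\label{typic}
\text{every $\cO[G_\Q]$-summand of $H(X)/I$ is a direct sum of modules $T_k$ with $k\le n$.}
\end{equation}

\subsection{Mazur's principle}
Let $X=X_{L,D}$ be a curve, let $q\in Q$ be prime to $LD$, and put $Y=X_{Lq,D}$, with degeneracy maps $\pi_1,\pi_2:Y\to X$. Ihara's lemma (\cite{Rib83} for $D=1$, and \cite[Theorem 2]{DT} for $D>1$) states that
\[\pi_*=(\pi_{1*},\pi_{2*}):H(Y)\to H(X)^2\quad\text{is surjective.}\]
(The statement at neat level implies this one. Adding full level structure at a large prime gives a cover with no nontrivial abelian subcover, hence a surjection on homology.)

The reduction of $Y$ modulo $q$ consists of two copies of the reduction of $X$, crossing at the set $S$ of supersingular points \cite{DR,Buz}. These points are rational over $\F_{q^2}$, and $S$ is Hecke-equivariantly identified with $X_{L,Dq}$. On the two copies, $(\pi_1,\pi_2)$ restricts to $(1,\Fr)$ and $(\Fr,1)$, where $\Fr$ is the Frobenius morphism.

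The monodromy pairing on the degree-zero divisors $\Z[S]^0$ is the restriction of a diagonal pairing on $\Z[S]$ with weights $w_s\le3$. It is perfect on $\cO[S]^0_\m=\cO[S]_\m$. This is clear for $p>3$. For $p=3$, its radical modulo $\vp$ is spanned by the points with an automorphism of order three. Such an automorphism permutes the $\ell+1$ neighbors freely when $\ell\equiv2\pmod3$. So these $T_\ell$ kill the radical, and by (irr) they do not all lie in $\m$. By the Picard--Lefschetz formula, perfectness means that $(\sigma-1)H(Y)$ is saturated in $H(Y)$, where $\sigma$ generates tame inertia at $q$.

Let $\T$ be the Hecke algebra of $Y$. The eigenvalues of $\bar\rho(F)$ at $q$ are distinct, so we may take $\rho_\T(F)$ to be diagonal. Let $t_q\in\T$ be the sum of the two off-diagonal entries of $\rho_\T(\sigma)$. For an eigenform $h$ old at $q$, we have $\rho_h(\sigma)=1$. For $h$ new at $q$, the matrix $\rho_h(\sigma)$ is a nontrivial unipotent, which is upper or lower triangular according to the sign $a_q(h)$. So $t_q$ vanishes exactly on the old forms.

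The following is Mazur's principle \cite[\S6]{Rib90}, applied to the whole Tate module.

\begin{prop}\label{mazur}
The kernel of $\pi_*$ is $t_qH(Y)$.
\end{prop}
\begin{proof}
The kernel $H'$ is the intersection of $H(Y)$ with the $q$-new subspace, so it contains $t_qH(Y)$. The Atkin--Lehner involution $w_q$ commutes with $M_2(\T)$, and acts on a newform $h$ by $-a_q(h)$. On each of its eigenspaces, $\sigma-1$ is therefore $t_q$ times an elementary matrix. Hence
\[(\sigma-1)H(Y)\subset t_qH(Y)\subset H'.\]
The quotient $H'/(\sigma-1)H(Y)$ is torsion-free, so $F$ acts on it by $-w_q$, as it does after inverting $p$. Thus $F$ acts by a scalar on each $w_q$-eigenspace of $H'/t_qH(Y)$. These are $M_2(\T)$-modules and $\bar\rho(F)$ is not scalar, so they are zero.
\end{proof}

\begin{cor}\label{old}
Every linear form $H(Y)/I\to\cO_n$ equals $a\circ\pi_{1*}+b\circ\pi_{2*}$ for linear forms $a,b:H(X)/I\to\cO_n$.
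\end{cor}
\begin{proof}
Since $\rho$ is unramified at $q$, we have $t_q\in I\T$. So $\pi_*$ is an isomorphism modulo $I$.
\end{proof}

\subsection{Supersingular points}
Let $J=\Jac X$. For $P\in J(\F_{q^2})$, choose a compatible system $\widetilde P$ of $p$-power division points, and let $\kappa_q(P)$ be the image of $(F^2-1)\widetilde P$ in $H(X)/I$. This is the value at $F^2$ of the Kummer class of $P$. The covering argument below goes back to Ihara \cite{Iha}.

\begin{prop}\label{ss}
Every linear form $\phi:\cO[S]^0/I\to\cO_n$ equals $a\circ\kappa_q$ for a linear form $a:H(X)/I\to\cO_n$.
\end{prop}
\begin{proof}
The first homology of the dual graph of $Y_{\overline\F_q}$ is $\Z[S]^0$. So $\phi$ defines a class $\xi\in H^1(Y_{\overline\F_q},\cO_n)$, represented by trivial torsors on the two components glued along $S$. This class is killed by $I$, and the group embeds in the cohomology of the generic fiber. By Corollary \ref{old}, $\xi=\pi_1^*a+\pi_2^*b$ with $a,b\in H^1(X_{\overline\F_q},\cO_n)$ killed by $I$.

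Restricting to the two components gives $a+\Fr^*b=0=\Fr^*a+b$. So $a$ is fixed by $\Fr^2$, and is represented by a torsor $Z$ defined over $\F_{q^2}$. Then $\xi$ is represented by $\pi_1^*Z-\pi_2^*\Fr^*Z$. On one component this torsor is tautologically trivial. On the other it is $Z-(\Fr^2)^*Z$, which is trivialized by the Frobenius of $Z$. At $s\in S$, the two trivializations differ by the action of Frobenius on the fiber $Z_s$. Up to sign, $\phi$ is therefore the Artin map of $Z$. By geometric class field theory, the Artin map on degree-zero divisors is $\pm a\circ\kappa_q$.
\end{proof}

\section{CM classes in cohomology}\label{s:cm}

\subsection{The construction}
Order the primes of $Q$, and let $D$ run through the levels from $N^-$ to $N^-Q$ obtained by adding them one at a time. Put $X_D=X_{N^+,D}$ and
\[M_D=\begin{cases}H(X_D)/I,&\nu(D)\text{ even},\\ \cO[X_D]^0/I,&\nu(D)\text{ odd}.\end{cases}\]
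Let $m$ run over the squarefree products of primes in $\cP_n\setminus Q$. An optimal embedding of $\cO_K$ in the Eichler order determines CM points $x(m)$ of conductor $m$. The Galois group of the ring class field $K[m]$ acts on such points through class field theory; on a curve, this is the Galois action.

For $\ell\mid m$, the cyclic group $(\cO_K/\ell)^\times/\F_\ell^\times=\langle\sigma_\ell\rangle$ of order $\ell+1$ maps onto the inertia group at $\ell$ in $\Gal(K[m]/K)$. The sum of the $\ell+1$ translates of $x(m)$ is $T_\ell x(m/\ell)$. On a curve, moreover, $x(m)$ reduces to $\Fr x(m/\ell)$ at every place over $\ell$; see \cite[\S4]{Nek2}. Fix a prime $r\nmid NpD_K$ with $a_r-r-1$ a unit, and define the degree-zero divisor
\[P_D(m)=(T_r-r-1)\sum_s s\prod_{\ell\mid m}\Bigl(\sum_{i=1}^{\ell}i\sigma_\ell^i\Bigr)x(m)\]
on $X_D$, where $s$ runs over fixed lifts of the elements of $\Gal(K[1]/K)$.

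If $\nu(D)$ is odd, let $c_D(m)\in M_D$ be the image of $P_D(m)$. If $\nu(D)$ is even, the Kummer class of $P_D(m)$ in $H^1(K[m],M_D)$ is Galois invariant, because $\ell+1$ and $T_\ell$ lie in $I$. By Lemma \ref{image} and \eqref{typic}, it descends uniquely to $c_D(m)\in H^1(K,M_D)$. In both cases put
\[e(D)=\max_m\,\ord c_D(m).\]

At level $N^-$, the form $f$ gives a surjection $H(X_{N^-})\to T$ or $\cO[X_{N^-}]^0_\m\to\cO$. By definition, it carries $c_{N^-}(m)$ to the reduction modulo $\vp^n$ of $c(m)$ or $\lambda(m)$. The induced map on the quotient by the prime ideal of $f$ has finite kernel, since $f$ is new of level $N$. By Chebotarev's theorem, that quotient does not depend on which finite set of Hecke operators is omitted. Hence
\begin{equation}\label{base}
\text{for some $m$, the reduction of $c(m)$ or $\lambda(m)$ modulo $\vp^n$ has order at least }e(N^-)-C.
\end{equation}

Each $q\in Q$ splits completely in $K[m]/K$. We choose the optimal embeddings successively so that the usual descriptions of the reduction of CM points hold (\cite[\S\S5, 8, 9]{BD}, \cite[Theorem 3.1]{Zha}):
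\begin{itemize}
\item[(R1)] If $\nu(D)$ is even, then $P_D(m)$ reduces modulo $q$ to the supersingular divisor $P_{Dq}(m)$.
\item[(R2)] If $\nu(D)$ is odd, the components of $X_{Dq}$ modulo $q$ form two copies of $X_D$. One copy gives a Hecke-equivariant map from $\Z[X_D]^0$ to the component group of $\Jac X_{Dq}$ at $q$, which sends $P_D(m)$ to the specialization of $P_{Dq}(m)$.
\end{itemize}

\subsection{Local properties}
Suppose $D=N^-Q'$ with $\nu(D)$ even, and put $J=\Jac X_D$. Let $\Psi:M_D\to T_n$ be a map of $\cO[G_\Q]$-modules which is an eigenvector for each $w_q$ with $q\in Q'$. By \eqref{typic}, and because $H^1(K,T_k)\to H^1(K,T_n)$ is injective, the order of $c_D(m)$ is the largest order of the classes $\Psi c_D(m)$. Write
\[\Psi c_D(m)=c^+(m)+c^-(m)\in H^1(\Q,T^{\chi_+}_n)\oplus H^1(\Q,T^{\chi_-}_n),\qquad\chi_+=1,\quad\chi_-=\chi_K.\]
Kolyvagin's local calculations \cite{Gro,McC} apply to these classes, as we now check.

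\begin{lemma}\label{local}
There is a choice of signs on $Q'$, depending only on $\Psi$, such that $c^\delta(m)$ satisfies the local conditions of $\Sel_{Q'^\delta\cup m}(T_n^{\chi_\delta})$ at all primes outside $\Sigma$. For $\ell\in\cP_n$ prime to $mQ$,
\[\ord\sing_\ell c^{-\delta}(m\ell)=\ord\fin_\ell c^\delta(m).\]
\end{lemma}
\begin{proof}
The classes are unramified outside $\Sigma$ and $pmQ'$. At a place $w\mid p$, the map $\Psi$ extends to finite flat group schemes \cite{Ray}. So $\Psi c_D(m)$ becomes a Kummer class for $A_f$ over an unramified extension of $K_w$. By Lang's theorem it is already one over $K_w$.

At $q\in Q'$, the Jacobian has toric reduction, split over $K_q$. By rigid uniformization, Kummer classes come from the Tate module of the torus, on which $F$ acts by $\pm qw_q$ \cite[\S4]{Rib90}. So $\Psi$ maps this Tate module into one eigenline of $F$. Give $q$ the sign for which that line is $\Fil_q$.

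Now let $\ell\in\cP_n\setminus Q$. Ring class fields are generalized dihedral over $\Q$, so $F^2$ fixes $K[m]$, and
\[2\fin_\ell c^+(m)+2\fin_\ell c^-(m)=\Psi c_D(m)(F^2)=\Psi\kappa_\ell(P_D(m)).\]
The two terms on the left lie in opposite eigenlines of $\rho(F)$. If $\ell\mid m$, then $\sigma_\ell$ acts trivially on reductions, so the reduction of $P_D(m)$ is divisible by $\ell(\ell+1)/2$ in $J(\F_{\ell^2})$. Both terms then vanish.

If $\ell\nmid m$, write $P_D(m\ell)=\sum i\sigma_\ell^iz$ and $P=P_D(m)$. Then $(\sigma_\ell-1)P_D(m\ell)=(\ell+1)z-T_\ell P$, and $z$ reduces to $FP$. Evaluating the standard cocycle for a Kolyvagin class \cite[\S4]{McC} on an inertia element $\sigma$ over $\sigma_\ell$ gives
\[\Psi c_D(m\ell)(\sigma)=\Psi\bigl((T_\ell-(\ell+1)F)\widetilde P\bigr)=-\ell F^{-1}\Psi\kappa_\ell(P).\]
The second equality is the Eichler--Shimura relation $T_\ell=F+\ell F^{-1}$. Taking components in the $\delta$-eigenline of $\rho(F)$ proves the last claim.
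\end{proof}

\subsection{Changing the level}
The second half of the following proof makes precise an argument outlined in the introduction of \cite{Sw}.

\begin{thm}\label{descent}
For consecutive levels $D$ and $Dq$ we have $e(Dq)\le e(D)+C$, where $C$ is independent of $n$ and $Q$.
\end{thm}
\begin{proof}
Suppose $\nu(D)$ is even. By (R1) and Proposition \ref{ss}, the value of any linear form $M_{Dq}\to\cO_n$ on $c_{Dq}(m)$ has the form $a(c_D(m)(F^2))$. Hence $e(Dq)\le e(D)$.

Suppose $\nu(D)$ is odd. Fix $\Psi$ at level $Dq=N^-Q'$, and let $\delta$ be the resulting sign of $q$. The restriction to inertia at $q$ of a Kummer class depends only on the image of the point in the component group. By (R2), the restriction of $\Psi c_{Dq}(m)$ is thus a linear function of $c_D(m)$. As $\fin_qc^\delta(m)=0$, the localization of $c^\delta(m)$ at $q$ is killed by $\vp^{e(D)}$, for every $m$.

Fix $m$, and put $R=(Q'^\delta\setminus\{q\})\cup m$. By Lemma \ref{relax}, there is a class $x\in\Sel^q_R(T_n^{\chi_\delta})$ of order $n$. Choose $\ell$ by applying Lemma \ref{cheb} to $x$ and $c^{-\delta}(m)$, and consider the reciprocity law
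\[\sum_w\langle c^\delta(m\ell),x\rangle_w=0.\]
By Lemma \ref{local}, the terms outside $\Sigma\cup\{q,\ell\}$ vanish, and the term at $\ell$ has order at least $\ord c^{-\delta}(m)-C$. The terms in $\Sigma$ have bounded order by \eqref{bad}, and the term at $q$ has order at most $e(D)$. Therefore
\[\ord c^{-\delta}(m)\le e(D)+C\quad\text{for every }m.\]
Finally, choose $\ell$ by applying Lemma \ref{cheb} to $c^\delta(m)$. Then $\ord c^\delta(m)\le\ord c^{-\delta}(m\ell)+C$ by Lemma \ref{local}, so the same kind of bound holds for $c^\delta(m)$.
\end{proof}

\section{Deformation theory}\label{s:def}

From now on, $Q=Q_n$ is given by Proposition \ref{choice}, and $n$ is large.

\subsection{A congruent newform}
Let $\mathcal R$ be the universal ring over $\cO$ for deformations of $\bar\rho$ with cyclotomic determinant which are unramified outside $NpQ$, flat at $p$, and of the form
\[\begin{pmatrix}\eta\chi_{\mathrm{cyc}}&*\\0&\eta\end{pmatrix},\qquad\eta\text{ unramified},\quad\eta(F)=\delta,\]
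at each $q\in Q^\delta$. No condition is imposed at the primes of $N$. The representation $T_n$ defines a point $\mathcal R\to\cO_n$.

\begin{prop}\label{lift}
There is a newform $g$ of weight two, level $NQ$, and trivial character whose Galois representation is a point $y:\mathcal R\to\cO$ congruent to $\rho$ modulo $\vp^{n-C}$. There is also an element $t\in\mathcal R$ with $t\cdot\ker y=0$ and $v(y(t))\le C$.
\end{prop}
\begin{proof}
The flat condition is formally smooth, with tangent space of dimension $\dim H^0(\Q_p,A_1)+1$ \cite[\S\S2.4--2.5]{DDT}. At $q\in Q$, a lift is freely specified by the two eigenlines of $F$ and one off-diagonal entry of $\sigma$. So that condition is formally smooth as well, with tangent space $H^1(\Q_q,\mathfrak n_q)$.

Let $s$ be the dimension of the tangent space of $\mathcal R/\vp$. By \cite[\S5]{Boc}, $\mathcal R$ is a quotient of $\cO[[X_1,\dots,X_s]]$, and the number of relations is at most the dimension of the dual Selmer group plus $\sum_{\ell\mid N}\dim H^2(\Q_\ell,A_1)$. By the Greenberg--Wiles formula and Lemma \ref{image}, this number is $s$. Thus
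\[\mathcal R=\cO[[X_1,\dots,X_s]]/(G_1,\dots,G_s).\]

The point $T_n$ is a zero of the $G_i$ modulo $\vp^n$. The kernel of the Jacobian matrix at this point, acting on $\cO_n^s$, is the group of deformations of $T_n$ to $\cO_n[\varepsilon]$ of our type. By smoothness, a flat deformation of $T_n$ at $p$ lifts to a flat deformation of $T$, so its class lies in $H^1_f$. Hence the kernel is contained in the group obtained from $S_Q(A_n)$ by dropping the conditions at $N$. By \eqref{bad} and Proposition \ref{choice}, it has bounded length. So the Jacobian determinant has valuation at most $C$.

For $n>2C$, Hensel's lemma gives an exact zero $y$ congruent to our point modulo $\vp^{n-C}$. Write $G_i=\sum_jG_{ij}(X_j-y_j)$ and put $t=\det(G_{ij})$. Then $t$ kills $\ker y$ by Cramer's rule, and $y(t)$ is the Jacobian determinant at $y$.

A flat, finitely ramified lift of $\bar\rho$ with cyclotomic determinant is modular, because $\bar\rho$ is modular and absolutely irreducible over $\Q(\mu_p)$ \cite{Dia}. So $y$ comes from a newform $g$ of weight two, trivial character, and level prime to $p$. It remains to compute the level. At $q\in Q^\delta$, the eigenvalues $\delta$ and $\delta q$ violate the Ramanujan bound for an unramified prime. So $q$ divides the level exactly once, and $a_q(g)=\delta$.

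At $\ell\mid N$, the Swan conductor depends only on $\bar\rho$. If $\ell^2\mid N$, then $\rho$ has no inertia invariants, and neither does $\rho_g$ for large $n$. If $\ell\parallel N$, then $\rho_g$ is tame and, for large $n$, ramified. The eigenvalues of a tame generator are roots of unity of bounded degree over $E$ which tend to $1$, so they equal $1$. The conductors therefore agree in both cases.
\end{proof}

Replacing $Q_n$ by $Q_{n+C}$, we assume from now on that $\rho_g\equiv\rho\pmod{\vp^n}$.

\subsection{Two bounds}
For a twist $h=g\otimes\chi$, write $T_h$ for its lattice and $W_h=T_h\otimes E/\cO$.

\begin{lemma}\label{selg}
The classes in $H^1(\Q,W_h)$ which are unramified outside $\Sigma\cup Q\cup\{p\}$, lie in $H^1_f$ at $p$, and are trivial at each $q\in Q$ form a group of bounded length.
\end{lemma}
\begin{proof}
For $k\le n$, the $\vp^k$-torsion of this group embeds in $H^1(\Q,T_k^\chi)$. Such a class is flat at $p$, and at $q\in Q$ it comes from the finite group $H^1(\Q_q,T_h)$. The unramified rank-one quotient of $T_h$ has torsion-free $H^1$, so the class lies in $H^1(\Q_q,\Fil_q\otimes\chi)$. It thus satisfies the conditions of $S_Q(T_k^\chi)$ outside $\Sigma$. By \eqref{bad} and Proposition \ref{choice}, the $\vp^k$-torsion has length at most $C$, independently of $k$. Taking $k=C+1$ proves the lemma.
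\end{proof}

For a newform $h$ occurring on a Shimura set of its own level, let $\phi_h$ be an $\cO$-valued eigenfunction which is nonzero modulo $\vp$. Put $\langle\phi_h,\phi_h\rangle=\sum_x\phi_h(x)^2/w_x$, where the usual weights $w_x$ divide $12$.

\begin{lemma}\label{norm}
If $\nu(N^-Q)$ is odd, the eigenfunction $\phi_g$ on $X_{N^+,N^-Q}$ satisfies $v\langle\phi_g,\phi_g\rangle\le C$.
\end{lemma}
\begin{proof}
Localize the module of $\cO$-valued functions at $\m$, and take the summand on which the $w_q$ with $q\in Q$ act as they do on $\phi_g$. Every eigenform in this summand gives a point of $\mathcal R$. Since $\mathcal R$ is generated by traces \cite{Car}, it acts on the summand through the Hecke algebra. The element $t$ acts as $y(t)$ times the orthogonal projection onto $E\phi_g$. So this multiple of the projection preserves $\cO$-valued functions. Apply it to the characteristic function of a point where $\phi_g$ is a unit.
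\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Reduction to an $L$-value}\label{ss:gross}
Let $h$ be a newform of weight two, trivial character, and level $N_1N_2$ prime to $p$, with coefficients in $\cO$. Let $L$ be an imaginary quadratic field unramified at $p$. Suppose that the primes of $N_1$ split in $L$, and that $N_2$ is a product of an odd number of distinct inert primes. Let $\psi$ be a ring class character of $L$ with $\psi^2=1$ and conductor prime to $pN_1N_2$. Put
\[\cL(h/L,\psi)=\frac{L(h/L,\psi,1)}{\pi^2(h,h)},\qquad\phi_h(\psi)=\sum_s\psi(s)\phi_h(sx)\in\cO.\]
Here $(h,h)$ is the integral of $|h|^2\,dx\,dy$ over $X_0(N_1N_2)$, and $sx$ runs over a Galois orbit of CM points for $X_{N_1,N_2}$ whose conductor is that of $\psi$. Gross's formula, in the form given in \cite[Theorem 1.2]{CST}, implies that
\begin{equation}\label{gross}
v(\cL(h/L,\psi))=2v(\phi_h(\psi))-v\langle\phi_h,\phi_h\rangle.
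\end{equation}

\begin{prop}\label{Lvalue}
The number $\nu(N^-Q)$ is odd, and $v(\cL(g/K,1))\le C$.
\end{prop}

We prove this below for ordinary $\wp$, and in the appendix otherwise.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Proposition \ref{Lvalue}, Lemma \ref{norm}, and \eqref{gross}, the value $\phi_g(P_{N^-Q}(1))$ has bounded valuation. Modulo $\vp^n$, the function $\phi_g$ defines a linear form on $M_{N^-Q}$. Hence $e(N^-Q)\ge n-C$. Since $\#Q$ is bounded, Theorem \ref{descent} gives $e(N^-)\ge n-C$, and we conclude by \eqref{base}. Small values of $n$ are covered by increasing $C$.
\end{proof}

\subsection{A result of Skinner and Urban}
Let $h$ and $L$ be as in \S\ref{ss:gross}. Suppose that $h$ is ordinary with absolutely irreducible residual representation, and that $p$ splits in $L$. Let $\mathbb I$ be the normal coefficient ring of the Hida family through $h$, after enlarging $\cO$ if necessary. Let $\Gamma^+\times\Gamma^-$ be the Galois group of the $\Z_p^2$-extension of $L$, with $\Gamma^+$ cyclotomic and $\Gamma^-$ anticyclotomic. Fix a finite set $\Sigma'$ of primes other than $p$, containing those of $N_1N_2D_L$. Write $\mathbf X$ for the dual of the $\Sigma'$-imprimitive ordinary Selmer group of the family over this extension, and $\mathbf L$ for its $\Sigma'$-imprimitive $p$-adic $L$-function.

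\begin{thm}[Skinner--Urban]\label{SU}
Let $P$ be a height-one prime of $\mathbb I[[\Gamma^+\times\Gamma^-]]$ which is not extended from $\mathbb I[[\Gamma^+]]$. Then the order of vanishing of $\mathbf L$ at $P$ is at most the length of $\mathbf X_P$.
\end{thm}

This is the combination of \cite[Theorem 6.5.4 and Proposition 13.4.1]{SU}; the passage from large $\Sigma'$ to any $\Sigma'$ is in \cite[\S3.2]{SU}. The residual ramification hypothesis of that paper serves only to handle the remaining primes $P$. The first paragraph of the next proof follows \cite[\S8.1]{Sw}.

\begin{lemma}\label{split}
Suppose $a_p$ is a unit and $\nu(N^-Q)$ is odd. Then $v(\cL(h/K',1))\le C$ for $h=g$ and, if $K'\ne K$, also for $h=g\otimes\chi_K$.
\end{lemma}
\begin{proof}
Take $L=K'$ and $\Sigma'=\Sigma\cup Q$, and let $\gamma$ generate $\Gamma^-$. Let $a\in\mathbb I[[\Gamma^+]]$ be any coefficient of $\mathbf L$, viewed as a power series in $\gamma-1$. At an extended prime, $a$ vanishes at least as much as $\mathbf L$ does. So Theorem \ref{SU} gives $a\Fitt(\mathbf X)\subset(\mathbf L)$. Specialize to $h$ and to $\Lambda^-=\cO[[\Gamma^-]]$. Then $\mathbf X$ becomes the dual $X$ of the imprimitive anticyclotomic Selmer group \cite[\S3.2]{SU}. The function $\mathbf L$ becomes a nonzero multiple in $\Lambda^-[1/p]$ of $\Theta\Theta^\iota$, where $\Theta\in\Lambda^-$ is the theta element of $\phi_h$ and $\iota$ inverts $\gamma$ \cite[\S12.3.5]{SU}. Vatsal \cite{Vat} proved that $\vp\nmid\Theta$. In particular, we may choose $a$ with nonzero specialization, and
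\begin{equation}\label{fitt}
\Fitt(X)\subset\Theta\Theta^\iota\Lambda^-[1/p].
\end{equation}

Let $X'$ be the quotient of $X$ dual to the classes trivial above $Q$. Each $q\in Q$ splits completely in the anticyclotomic tower, and $H^1(K'_q,W_h)$ is finite. So $X[1/p]=X'[1/p]$, and \eqref{fitt} holds for $X'$.

The dual of $X'/(\gamma-1)$ is a subgroup of $H^1(K',W_h)$. Away from $p$, its local conditions are those of Lemma \ref{selg} for $h$ and $h\otimes\chi_{K'}$. At each place over $p$, its condition contains $H^1_f$ with colength at most $2v(\alpha-1)$, where $\alpha$ is the unit root for $h$ \cite[\S3]{Gre}. This is bounded, because $\pm\alpha$ tends to the unit root for $f$, which is not a root of unity. Thus $X'/(\gamma-1)$ has bounded length.

It follows that $\Fitt(X')$ contains an element whose value at $\gamma=1$ has bounded valuation. Since $\vp\nmid\Theta$, this element is divisible by $\Theta\Theta^\iota$ in $\Lambda^-$ itself. The value of $\Theta$ at $\gamma=1$ is a unit times $(1-\alpha^{-1})^2\phi_h(1)$. So $v(\phi_h(1))\le C$, and \eqref{gross} finishes the proof.
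\end{proof}

\subsection{The ordinary case}
\begin{proof}[Proof of Proposition \ref{Lvalue} when $a_p$ is a unit]
By Proposition \ref{choice} and the parity theorem,
\[\#Q\equiv r_1+r_{\chi_K}\equiv\nu(N^-)+1\pmod2.\]
If $p$ splits in $K$, the estimate is Lemma \ref{split}. Otherwise, let $\psi=\chi_{K'}\circ N_{K/\Q}$, a quadratic ring class character of $K$ of conductor $|D_{K'}|$. Put $h=g\otimes\chi_K$. Grouping the four twists of $g$ in two ways gives
\[L(g/K,1)\,L(g/K,\psi,1)=L(g/K',1)\,L(h/K',1).\]
By the Rankin--Selberg formula for the Petersson norm,
\[\frac{(h,h)}{(g,g)}=D_K^2\prod_{\ell\mid D_K}\ell^{-3}(\ell-1)\bigl((\ell+1)^2-a_\ell(g)^2\bigr).\]
This has bounded valuation, since the same expression for $f$ is nonzero. Lemma \ref{split} now gives
\[v(\cL(g/K,1))+v(\cL(g/K,\psi))\le C.\]
The second term is at least $-C$, by \eqref{gross} and Lemma \ref{norm}.
\end{proof}

\appendix
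\section{The $L$-value at non-ordinary primes}

Assume that $a_p$ is not a unit, so that $g$ is also non-ordinary. For $q\in Q$, let $c_q=v(t_q(g))$. This is the largest $c$ for which $T_g/\vp^c$ is unramified at $q$.

\subsection{Comparing periods}
Let $\xi_g^\pm$ generate the $g$-eigenlines in $H^1(X_0(NQ),\cO)^\pm$. Define $\Omega^\pm$ by writing the class of $2\pi ig(z)\,dz$ as $\Omega^+\xi_g^++\Omega^-\xi_g^-$. The next lemma takes the place of the degree formulas of Ribet and Takahashi \cite{RT}.

\begin{lemma}\label{period}
We have $v\bigl(\pi^2(g,g)/\Omega^+\Omega^-\bigr)\ge\sum_{q\in Q}c_q$.
\end{lemma}
\begin{proof}
For $Q'\mid Q$, put $H_{Q'}=H(X_0(NQ'))$. Write $\pi_{q*}$ and $\pi_q^*$ for the degeneracy maps at $q$; those at different primes commute. By the dual of Ihara's lemma, $\pi_q^*$ is injective with saturated image, and this image is the kernel of $t_q$. Put $t_R=\prod_{q\mid R}t_q$. We prove the following for all $R\mid Q'$, by induction on $\nu(R)$:
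\begin{enumerate}
\item an element of $H_{Q'}$ killed by $\pi_{q*}$ for all $q\mid R$ lies in $t_RH_{Q'}$;
\item the kernel of $t_R$ on $H_{Q'}$ is the sum of the images of the $\pi_q^*$ with $q\mid R$.
\end{enumerate}
Both are trivial for $R=1$. Assume them for $R$, and let $Rq\mid Q'$.

For (1), write the given element as $t_Rw$. Then $t_R$ kills $\pi_{q*}w$. By (2) at level $Q'/q$ and Ihara's lemma, $\pi_{q*}w=\pi_{q*}w'$ for some $w'$ killed by $t_R$. Proposition \ref{mazur} gives $w-w'\in t_qH_{Q'}$, so $t_Rw\in t_{Rq}H_{Q'}$.

For (2), suppose $t_{Rq}w=0$. Then $t_Rw=\pi_q^*z$, where $z$ is killed by the degeneracy maps at the primes of $R$. By (1), $z=t_Rz'$. So $t_R$ kills $w-\pi_q^*z'$, and (2) for $R$ applies. This completes the induction.

By Poincar\'e duality we may regard $\xi_g^\pm$ as elements of $H_Q$, and (1) gives $\xi_g^+\in t_QH_Q$. As $t_Q$ is self-adjoint, $t_Q(g)$ divides the cup product of $\xi_g^+$ and $\xi_g^-$. By Riemann's bilinear relation, this cup product is $\pi^2(g,g)/\Omega^+\Omega^-$ up to a unit.
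\end{proof}

\subsection{Cyclotomic Iwasawa theory}
Let $\Q_j$ be the layer of degree $p^j$ in the cyclotomic $\Z_p$-extension. Put $G_j=\Gal(\Q_j/\Q)$ and $\Lambda=\varprojlim\cO[G_j]=\cO[[X]]$. Let $h$ be a non-ordinary newform of weight two, trivial character, and level prime to $p$. Let $\mathbf H^1$ and $\mathbf H^2$ be Kato's Iwasawa cohomology modules for $T_h$. The first is free of rank one over $\Lambda$, the second is torsion, and there is a zeta element $\mathbf z\in\mathbf H^1[1/p]$ \cite[Theorems 12.4 and 12.5]{Kato}.

\begin{thm}[Kato, Wan]\label{Wan}
Suppose that some prime $q$ divides the level of $h$ exactly once, with $a_q(h)=-1$. Then $\Lambda\mathbf z=\vp^\mu\operatorname{char}_\Lambda(\mathbf H^2)\,\mathbf H^1$ for some $\mu\in\Z$.
\end{thm}

Wan \cite{Wan} proves one divisibility for the product of $h$ and its twist by an imaginary quadratic field in which $q$ ramifies, while $p$ and the other primes of the level split. This is the input used in the appendix of \cite{Sw}. Kato's opposite divisibility separates the two factors. Wan's preprint has since been incorporated in \cite{FW}; see also \cite{CLW} for squarefree level.

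\begin{lemma}\label{bsd}
Let $\chi\in\{1,\chi_K\}$ have sign $\delta$, and let $h=g\otimes\chi$. Then
\[v(L(h,1)/\Omega^\delta)\le C+\sum_{q\in Q^\delta}c_q.\]
\end{lemma}
\begin{proof}
Theorem \ref{Wan} applies to $h$, because $Q^{-\delta}$ is not empty. The lattice $T_h$ is the Tate module of a formal group over $\Z_p$. Let $\omega$ be dual to an $\cO$-basis of its Lie algebra, and put $\Omega=\Omega^\delta/G(\chi)$, where the Gauss sum $G(\chi)$ is a unit. Write $z_j$ for the image of $\mathbf z$ over $\Q_j$, and $\exp^*z_j=e_j\omega$. By \cite[Theorem 12.5]{Kato}, we may scale $\mathbf z$ so that
\[\sum_{s\in G_j}\psi(s)\,s(e_j)=L^{(p)}(h,\psi,1)/\Omega\]
for all characters $\psi$ of $G_j$, where $L^{(p)}$ omits the Euler factor at $p$. Let $\mu$ correspond to this scaling.

\emph{Step 1: specialization.} Let $S\subset H^1(\Q,W_h)$ consist of the classes which are unramified outside $p$ and lie in $H^1_f$ at $p$. Let $S_0\subset S$ consist of those trivial at $p$. The unramified subgroup of $H^1(\Q_q,W_h)$ has length $c_q$ for $q\in Q^\delta$, and is zero for $q\in Q^{-\delta}$. By Lemma \ref{selg},
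\[\lg S\le C+\sum_{q\in Q^\delta}c_q.\]
By Theorem \ref{Wan} and \cite[\S14.14]{Kato}, the element $z_0$ has valuation $\mu+\lg S_0$ relative to the rank-one lattice of classes in $H^1(\Q,T_h)$ unramified outside $p$. By Poitou--Tate duality, it has valuation $\mu+\lg S$ relative to $H^1(\Q_p,T_h)/H^1_f$. The map $\exp^*$ identifies this last lattice with $p^{-1}\cO\omega$, and the omitted Euler factor is a unit times $p^{-1}$. Hence $v(L(h,1)/\Omega)=\mu+\lg S$. It remains to show that $\mu\le C$.

\emph{Step 2: Mazur--Tate elements.} As $\m$ is not Eisenstein, $\xi_g=\xi_g^\delta$ extends to an $\cO$-valued modular symbol. Write $\xi_g(x)$ for its value on the path from $x$ to $\infty$. Let $d_\chi$ be the conductor of $\chi$, let $[b]\in G_j$ be the image of $b\in\Z_p^\times$, and put
\[\theta_j(g)=\sum_{b\in(\Z/d_\chi p^{j+1})^\times}\chi(b)\,\xi_g\Bigl(\frac b{d_\chi p^{j+1}}\Bigr)[b]\in\cO[G_j].\]
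Define $\xi_f$ and $\theta_j(f)$ in the same way. For $j\ge1$, let $\Lambda_j$ be the torsion-free quotient of $\cO[G_j]$ corresponding to the faithful characters. Then $\Lambda_j/\vp=\cO_1[X]/(X^{p^j-p^{j-1}})$.

Let $\zeta$ be the trace to $\Q_j$ of a primitive $p^{j+1}$-th root of unity. The formal exponential converges on $p$ times the Lie algebra. Pairing $z_j$ with the resulting points, and using $\mathbf z\in\vp^\mu\mathbf H^1$, we obtain
\[\sum_{s\in G_j}\operatorname{Tr}_{\Q_j/\Q}\bigl(p\zeta\,s(e_j)\bigr)s^{-1}\in\vp^\mu\cO[G_j].\]
At a faithful character $\psi$, this element takes the value $pG(\psi)L(h,\psi^{-1},1)/\Omega$. By Birch's formula, it therefore equals $\pm p[d_\chi]^{-1}\theta_j(g)$ in $\Lambda_j$. So
\begin{equation}\label{theta}
p\,\theta_j(g)\in\vp^\mu\Lambda_j\quad\text{for all }j\ge1.
\end{equation}

\emph{Step 3: comparison with $f$.} We argue in the spirit of \cite{GV,PW}. Apply Corollary \ref{old} to $\xi_g$ at each prime of $Q$ in turn. At level $N$, every resulting linear form of sign $\delta$ is congruent modulo $\vp^{n-C}$ to a multiple of $\xi_f$, by the finiteness used for \eqref{base}. Thus
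\[\xi_g(x)\equiv\sum_{d\mid Q}u_d\,\xi_f(dx)\pmod{\vp^{n-C}},\]
where the $u_d\in\cO$ are not all divisible by $\vp$. It follows that $\theta_j(g)\equiv U\theta_j(f)\pmod{\vp^{n-C}}$, where $U=\sum\chi(d)u_d[d]^{-1}\in\Lambda$. The elements $[d]$ of $\varprojlim G_j$ are distinct, so $\vp\nmid U$.

By Rohrlich's nonvanishing theorem \cite{Roh}, there is a largest $\mu_0$ such that $\vp^{\mu_0}$ divides every $\theta_j(f)$. Let $\bar\theta_j$ be the reduction of $\vp^{-\mu_0}\theta_j(f)$ modulo $\vp$. Since $\vp\mid a_p$, the Hecke relation at $p$ says that $\bar\theta_{j+2}$ projects to minus the image of $\bar\theta_j$ under the injective norm map $\cO_1[G_j]\to\cO_1[G_{j+1}]$. So, for infinitely many $j$, the element $\bar\theta_j$ is nonzero modulo $X^{p^{j-1}}$.

For large such $j$, the product $U\bar\theta_j$ is nonzero modulo $X^{2p^{j-1}}$, and hence in $\Lambda_j/\vp$. Once $n-C>\mu_0$, this shows that $\theta_j(g)\notin\vp^{\mu_0+1}\Lambda_j$. By \eqref{theta}, $\mu\le\mu_0+v(p)$.
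\end{proof}

\begin{proof}[Proof of Proposition \ref{Lvalue} when $a_p$ is not a unit]
Adding the two inequalities of Lemma \ref{bsd} and subtracting that of Lemma \ref{period} gives $v(\cL(g/K,1))\le C$. In particular $L(g/K,1)\ne0$. The root number $(-1)^{\nu(N^-Q)+1}$ is therefore $1$.
\end{proof}

\end{document}
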